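# Positive Regression Dependence and False Discovery Rate Control for Multivariate Extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Benjamini–Hochberg procedure is usually justified by positive regression dependence of the test statistics. For multivariate extreme-value distributions this property was known in dimension two and for special families. The general result available was association, which the standard guarantees do not cover. We prove that every max-stable vector, in every dimension, is positively regression dependent on each of its coordinates. No density, symmetry or restriction on the parameters is needed, and the result survives multiplication by an arbitrary common factor. Consequently, the Benjamini–Hochberg procedure and the Simes test are valid for one-sided tests, in either tail, under every extreme-value copula. For max-infinitely divisible laws we give a condition on the exponent measure that is necessary and sufficient for all powers of the law to have the property. We also show that monotonicity can fail when two coordinates are given, and we determine the exact asymptotic range of the size of the Simes test.

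## 1 Introduction

Extremes are often tested at many sites, or for many assets, at once. The statistics are then strongly dependent, and their natural joint model is a max-stable distribution (de Haan, 1984; Resnick, 1987). The usual way to account for multiplicity is the procedure of Benjamini and Hochberg (1995), abbreviated BH, whose global version is the test of Simes (1986).

Under arbitrary dependence among $d$ tests, the level of these procedures has to be divided by $H_d=1+1/2+\cdots+1/d$ (Hommel, 1983; Benjamini and Yekutieli, 2001). No correction is needed under positive regression dependence (Benjamini and Yekutieli, 2001). This condition is commonly verified through multivariate total positivity (MTP$_2$; Karlin and Rinott, 1980; Sarkar, 1998), or for Gaussian vectors with nonnegative correlations.

Max-stable vectors are associated (Marshall and Olkin, 1983), but association is not the hypothesis of these theorems. Garralda-Guillem (2000) proved the required stochastic monotonicity for bivariate extreme-value distributions. In higher dimensions, positive dependence results for Archimedean copulas (Müller and Scarsini, 2005) cover the logistic model, and Bodnar and Dickhaus (2014) studied the false discovery rate in that class. To our knowledge, the question has remained unanswered for general extreme-value copulas with $d\ge3$. It cannot be settled through total positivity, since these copulas need not be MTP$_2$ and need not have a density.

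Here we answer the question affirmatively. The proof is short. It starts from the decomposition of a conditioned max-stable vector into an extremal function and a truncated Poisson process, due to Dombry and Éyi-Minko (2013); see also Wang and Stoev (2011) and Dombry, Engelke and Oesting (2016). We extend this decomposition to models with a common random factor, and show that all its ingredients increase with the conditioning value. We also identify the property of the exponent measure on which this monotonicity depends.

Section 2 recalls the models and the dependence notions. Section 3 contains the results on conditional distributions, Section 4 their consequences for testing, and Section 5 two illustrations. Section 6 concludes. The longer proofs are collected in the Appendix.

## 2 Background

Inequalities and maxima ($\vee$) of vectors are componentwise, and "increasing" is meant in the weak sense. We write $\mathcal I=\{1,\ldots,d\}$.

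### 2.1 Max-infinitely divisible and max-stable distributions

Let $\mu$ be a measure on $E=[0,\infty)^d\setminus\{\mathbf 0\}$ such that

$$\mu\{\mathbf z:z_j>x\}=1/x,\qquad x>0,\ j\in\mathcal I. \tag{1}$$

The maximum of a Poisson process with intensity $\mu$ is max-infinitely divisible (max-id) and has unit Fréchet margins. Up to marginal transformations, every max-id vector with continuous margins arises in this way (Resnick, 1987, Chapter 5). The measure $\mu$ is called its exponent measure.

The vector is max-stable exactly when $\mu$ is *homogeneous*, meaning that $\mu(cA)=\mu(A)/c$ for $c>0$. In that case

$$\mu(A)=\int_0^\infty \Pr(r\mathbf W\in A)\,r^{-2}\,dr \tag{2}$$

for a nonnegative random vector $\mathbf W$ with $\mathrm E W_j=1$ for all $j$ (de Haan, 1984). Its copula is the extreme-value copula $\exp\{-\ell(-\log u_1,\ldots,-\log u_d)\}$, where $\ell(\mathbf x)=\mathrm E\max_j x_jW_j$.

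By (1), for each $i\in\mathcal I$ there is a probability kernel $K_i$ such that

$$\mathbf 1(z_i>0)\,\mu(d\mathbf z)=\int_0^\infty K_i(x,d\mathbf z)\,x^{-2}\,dx, \tag{3}$$

where $K_i(x,\cdot)$ is concentrated on $\{z_i=x\}$.

### 2.2 Positive regression dependence

For laws on $\mathbb R^d$, we write $\nu\le_{\rm st}\nu'$ if $\int g\,d\nu\le\int g\,d\nu'$ for all bounded increasing Borel functions $g$.

A vector $\mathbf X$ is *positively regression dependent* (PRD) on coordinate $i$ if

$$\mathcal L(\mathbf X\mid X_i=x)\le_{\rm st}\mathcal L(\mathbf X\mid X_i=x')$$

for all $x<x'$ in a set that has probability one under the law of $X_i$. If this holds for every $i$ in a subset of $\mathcal I$, we obtain the PRDS condition of Benjamini and Yekutieli (2001). The property is unchanged if all coordinates are transformed by strictly increasing maps, or all by strictly decreasing maps.

Similarly, we call $K_i$ *monotone* if $K_i(x,\cdot)\le_{\rm st}K_i(x',\cdot)$ for all $x<x'$ outside a Lebesgue null set.

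## 3 Regression dependence in a class of common factor models

Let $\Pi$ be a Poisson process on $E\times(0,\infty)$ with intensity $\mu(d\mathbf z)\,ds$. Let $V>0$ be a random variable independent of $\Pi$, with law $Q$. Define

$$\mathbf X=\max\{\mathbf z:(\mathbf z,s)\in\Pi,\ s\le V\}. \tag{4}$$

The common factor $V$ controls the number of points. Each margin has the continuous cdf $\psi(1/x)$, where $\psi(t)=\mathrm E e^{-tV}$.

The choice $V=1$ gives all max-id laws with unit Fréchet margins. If $\mu$ is homogeneous, then $\mathbf X$ is distributed as $V$ times an independent max-stable vector. Its copula is then the Archimax copula

$$\psi\big[\ell\{\psi^{-1}(u_1),\ldots,\psi^{-1}(u_d)\}\big] \tag{5}$$

(Capéraà, Fougères and Genest, 2000; Charpentier et al., 2014).

### 3.1 Conditional distributions

Fix $i\in\mathcal I$. For $v>0$ and $0<x\le\infty$, put

$$\mathbf M(v,x)=\max\{\mathbf z:(\mathbf z,s)\in\Pi,\ s\le v,\ z_i<x\}.$$

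For every realisation of $\Pi$, this vector is increasing in both $v$ and $x$. Define two probability laws by

$$Q_x^{0}(dv)\propto e^{-v/x}\,Q(dv),\qquad Q_x^{1}(dv)\propto v\,e^{-v/x}\,Q(dv),$$

the second for $x<\infty$ only. No moment assumption is needed, because both weights are bounded in $v$.

**Proposition 1.** *Let $\mathbf X$ be defined by (4).*

*(i) Given $X_i\le x$, the vector $\mathbf X$ is distributed as $\mathbf M(V_x^0,x)$, where $V_x^0\sim Q_x^0$ is independent of $\Pi$.*

*(ii) A version of $\mathcal L(\mathbf X\mid X_i=x)$ is the law of*

$$\mathbf Z_x\vee\mathbf M(V_x^1,x),$$

*where $\mathbf Z_x\sim K_i(x,\cdot)$, $V_x^1\sim Q_x^1$ and $\Pi$ are independent.*

**Proof:** See Appendix A.1. □

For constant $V$, part (ii) is the one-site case of the conditional distribution of Dombry and Éyi-Minko (2013).

### 3.2 Dependence properties

The next proposition is the main step.

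**Proposition 2.** *Let $\mathbf X$ be defined by (4), with an arbitrary common factor $V$.*

*(i) For every $\mu$, the law $\mathcal L(\mathbf X\mid X_i\le x)$ is stochastically increasing in $x\in(0,\infty]$.*

*(ii) If $K_i$ is monotone, then $\mathbf X$ is PRD on coordinate $i$, and $\mathcal L(\mathbf X\mid X_i>x)$ is stochastically increasing in $x\in[0,\infty)$.*

**Proof:** See Appendix A.2. □

**Corollary 1.** *In every dimension, each extreme-value copula is PRD on all its coordinates. The same holds for each Archimax copula (5) whose generator is the Laplace transform of a positive random variable, and for the survival copulas of all these copulas.*

**Proof:** Let $\mu$ satisfy (2). Define the law of a vector $\mathbf W^{(i)}$ by

$$\Pr(\mathbf W^{(i)}\in A)=\mathrm E\{W_i\,\mathbf 1(W_i>0,\ \mathbf W/W_i\in A)\}.$$

This is a probability law because $\mathrm EW_i=1$. For measurable $g\ge0$, the substitution $x=rW_i$ in (2) gives

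$$\int_{\{z_i>0\}}g\,d\mu=\int_0^\infty \mathrm E\,g(x\mathbf W^{(i)})\,x^{-2}\,dx .$$

Hence $K_i(x,\cdot)$ is the law of $x\mathbf W^{(i)}$. Since $\mathbf W^{(i)}\ge\mathbf 0$, this kernel is monotone, and Proposition 2(ii) applies. The copula and the survival copula are obtained from $\mathbf X$ by strictly increasing and strictly decreasing marginal transformations, respectively. □

The hypothesis on $K_i$ is exactly what is needed to treat all powers of a max-id law.

**Proposition 3.** *Let $F$ be the max-id cdf with exponent measure $\mu$. The cdf $F^s$ is PRD on coordinate $i$ for every $s>0$ if and only if $K_i$ is monotone.*

**Proof:** See Appendix A.3. □

A stronger notion than PRD on single coordinates is obtained by conditioning on several of them. A vector is *conditionally increasing in sequence* if each $X_k$ is stochastically increasing in $(X_1,\ldots,X_{k-1})$. Vectors that are MTP$_2$ have this property in every ordering of their coordinates. Corollary 1 does not extend to it.

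**Proposition 4.** *For every $d\ge3$, there is a max-stable vector that is not conditionally increasing in sequence for any ordering of its coordinates.*

**Proof:** See Appendix A.4. □

**Remark 1:** Corollary 1 applies to every finite-dimensional margin of a max-stable process. Such processes therefore satisfy the infinite-dimensional PRDS condition used for functional data by Olsen, Pini and Vantini (2021).

## 4 Inference

Let $P_1,\ldots,P_d$ be $p$-values, and let $\mathcal I_0\subset\mathcal I$ index the true null hypotheses. We assume that $\Pr(P_i\le t)\le t$ for $i\in\mathcal I_0$ and $t\in[0,1]$. For $\alpha\in(0,1)$, set

$$R=\max\big\{k\in\{0,\ldots,d\}:\ \#\{j:P_j\le\alpha k/d\}\ge k\big\}.$$

The BH procedure rejects the $R$ hypotheses with $P_j\le\alpha R/d$. Its false discovery rate is

$$\mathrm{FDR}=\sum_{i\in\mathcal I_0}\mathrm E\left\{\frac{\mathbf 1(P_i\le\alpha R/d)}{R\vee1}\right\}.$$

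The Simes test rejects the global null hypothesis when $R\ge1$.

### 4.1 Inference for componentwise maxima

**Proposition 5.** *Let $\mathbf X$ be defined by (4), and let $P_j=\varphi_j(X_j)$. Then $\mathrm{FDR}\le\alpha|\mathcal I_0|/d$ in each of the following cases.*

*(i) All the $\varphi_j$ are increasing, and $\mu$ is arbitrary.*

*(ii) All the $\varphi_j$ are decreasing, and $K_i$ is monotone for each $i\in\mathcal I_0$.*

*In particular, the bound holds for lower-tail tests and for upper-tail tests under every copula in Corollary 1.*

**Proof:** See Appendix A.5. □

The functions $\varphi_j$ with $j\notin\mathcal I_0$ are restricted only by monotonicity, so the marginal distributions under the alternatives are arbitrary. They may also depend on a random element independent of $\mathbf X$, as is seen by conditioning on that element.

**Corollary 2.** *Under the assumptions of Proposition 5, the Simes test has level $\alpha$ for the intersection of any collection of true null hypotheses.*

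**Proof:** The corresponding subvector of $\mathbf X$ inherits the conclusions of Proposition 2. Apply the argument of Proposition 5 to this subvector. All its hypotheses are true, so $\mathrm{FDR}=\Pr(R\ge1)$. □

By the closure principle, the procedures of Hochberg (1988) and Hommel (1988) therefore control the familywise error rate.

**Remark 2:** Monotonicity of $K_i$ cannot be omitted in Proposition 5(ii), as a Poisson version of the construction of Hommel (1983) shows. Take $d=2$, $V=1$, $P_j=1-e^{-1/X_j}$ and $a_k=-\log(1-\alpha k/2)$.

Let $\mu$ be the sum of three images of Lebesgue measure. The first is under $t\mapsto(1/t,1/t)$ on $(a_1,a_2]$. The other two are under $t\mapsto(1/t,0)$ and $t\mapsto(0,1/t)$ on the complement of this interval in $(0,\infty)$. Then (1) holds.

Any single point with $t\le a_2$ causes rejection. These points have total intensity $2a_1+(a_2-a_1)\ge3\alpha/2$. The size is thus at least $1-e^{-3\alpha/2}$, which exceeds $\alpha$ for $\alpha\le1/2$.

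It is also possible to say how conservative the upper-tail Simes test can be. Write $W_{(1)}\ge\cdots\ge W_{(d)}$ for the ordered components of $\mathbf W$, and define

$$\kappa=\frac1d\,\mathrm E\max_{k\in\mathcal I}kW_{(k)}.$$

**Proposition 6.** *Let $\mathbf X$ be max-stable with exponent measure (2), and let $P_j=1-e^{-1/X_j}$. Then*

$$1-e^{-\alpha\kappa}\le\Pr(R\ge1)\le\alpha,\qquad \lim_{\alpha\to0}\frac{\Pr(R\ge1)}{\alpha}=\kappa .$$

*As the copula ranges over all $d$-variate extreme-value copulas, $\kappa$ takes exactly the values in $[1/H_d,\,1]$.*

**Proof:** See Appendix A.6. □

### 4.2 Inference for threshold exceedances

Let $\mu$ be homogeneous, and put $\vartheta=\mu\{\max_jz_j>1\}$. The associated multivariate Pareto vector $\mathbf Y$ has law $\mu/\vartheta$ restricted to $\{\max_jz_j>1\}$.

**Corollary 3.** *Let $P_j=\varphi_j(Y_j)$ with all the $\varphi_j$ decreasing, and suppose that $\varphi_i=1$ on $[0,1]$ for $i\in\mathcal I_0$. Then $\mathrm{FDR}\le\alpha|\mathcal I_0|/d$.*

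**Proof:** Let $x\ge1$. By the proof of Corollary 1, given $Y_i>x$, the vector $\mathbf Y$ is distributed as $xT\mathbf W^{(i)}$, where $T$ is an independent unit Pareto variable. This law is stochastically increasing in $x$. Up to null sets, each nonempty event $\{P_i\le\alpha k/d\}$ has the form $\{Y_i>x\}$ with $x\ge1$. The argument of Appendix A.5 now applies. □

The natural null $p$-value, equal to $1/(\vartheta Y_i)$ when $Y_i>1$ and to $1$ otherwise, satisfies these assumptions.

## 5 Illustrations

### 5.1 Hüsler–Reiss models

For the model of Hüsler and Reiss (1989), $W_j=\exp\{G_j-\mathrm{Var}(G_j)/2\}$, where $\mathbf G$ is a centred Gaussian vector. Proposition 5 holds for every covariance matrix of $\mathbf G$, with no sign condition on that matrix or on its inverse. In particular, one-sided tests at any finite set of sites of a Brown–Resnick field need no dependence correction.

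### 5.2 Overlapping groups

Let $U_1,\ldots,U_N$ be independent $p$-values, exactly uniform under their null hypotheses. Let $S_1,\ldots,S_d$ be nonempty groups of indices, which may overlap arbitrarily. Test each group by

$$P_j=1-\Big(1-\min_{l\in S_j}U_l\Big)^{|S_j|}.$$

For a true null hypothesis $l$, the variable $Y_l=-1/\log(1-U_l)$ is unit Fréchet. The maxima of these variables over the null members of each group form, after rescaling, a max-stable vector. For a group with no null member we use an independent dummy coordinate.

Given the non-null $U_l$, each $P_j$ is a decreasing function of the corresponding coordinate. Proposition 5 therefore shows that BH controls the false discovery rate over the groups, whatever their overlap.

## 6 Conclusion

We have shown that extreme-value copulas, and their mixtures over a common factor, are positively regression dependent in every dimension. This gives finite-sample validity of the BH and Simes procedures for one-sided tests under these models. The property is governed by the conditional kernels of the exponent measure, and it does not extend to conditioning on two coordinates.

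Our results assume that the copula belongs exactly to the stated class and that all tests point in the same direction. Two-sided tests, and error bounds for data that only lie in a max-domain of attraction, are not treated here.

## A Appendix

### A.1 Proof of Proposition 1

Condition on $V=v$. The points of $\Pi$ with $s\le v$ project to a Poisson process $\Pi_v$ on $E$ with intensity $v\mu$.

By (1), the probability that $\Pi_v$ has no point in $\{z_i\ge x\}$ is $e^{-v/x}$. This event coincides almost surely with $\{X_i\le x\}$, and it is independent of the restriction of $\Pi_v$ to $\{z_i<x\}$. Hence, for bounded measurable $g$,

$$\mathrm E\{g(\mathbf X)\mathbf 1(X_i\le x)\}=\int e^{-v/x}\,\mathrm E\,g\{\mathbf M(v,x)\}\,Q(dv).$$

Dividing by the value of this expression at $g=1$ proves (i).

For (ii), note that the positive $i$-th coordinates of the points of $\Pi_v$ form a Poisson process with intensity $vx^{-2}dx$. This intensity is diffuse, has infinite total mass, and is finite above each positive level. So $0<X_i<\infty$, and exactly one point attains $X_i$, almost surely.

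We use the Mecke equation (Last and Penrose, 2017, Theorem 4.1). For a Poisson process $\eta$ with $\sigma$-finite intensity $\lambda$ and measurable $f\ge0$, it states that

$$\mathrm E\sum_{\mathbf z\in\eta}f(\mathbf z,\eta-\delta_{\mathbf z})=\int\mathrm E f(\mathbf z,\eta)\,\lambda(d\mathbf z).$$

Let $g,h\ge0$ be measurable, and apply the equation to $\eta=\Pi_v$ with

$$f(\mathbf z,\eta)=h(z_i)\,g(\mathbf z\vee\max\eta)\,\mathbf 1\big[z_i>0,\ \eta\{\mathbf y:y_i\ge z_i\}=0\big].$$

Only the point attaining $X_i$ contributes to the sum. Using (3) and the independence noted above, and then integrating over $v$, we obtain

$$\mathrm E\{h(X_i)g(\mathbf X)\}=\int_0^\infty h(x)\iint v\,e^{-v/x}\,\mathrm E\,g\{\mathbf z\vee\mathbf M(v,x)\}\,K_i(x,d\mathbf z)\,Q(dv)\,\frac{dx}{x^2}.$$

Taking $g=1$ shows that $X_i$ has the positive density $x^{-2}\int ve^{-v/x}Q(dv)$. Dividing the integrand by this density gives (ii). □

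### A.2 Proof of Proposition 2

Let $x<x'$ and $a\in\{0,1\}$. The density of $Q_{x'}^a$ with respect to $Q_x^a$ is proportional to $\exp\{v(1/x-1/x')\}$, which is increasing in $v$. Two increasing functions of one random variable have nonnegative covariance. Therefore

$$Q_x^a\le_{\rm st}Q_{x'}^a. \tag{6}$$

Let $g$ be bounded and increasing. Since $\mathbf M$ is pathwise increasing in its two arguments, the function

$$\Gamma(\mathbf z,v,x)=\mathrm E\,g\{\mathbf z\vee\mathbf M(v,x)\}$$

is increasing in each of $\mathbf z$, $v$ and $x$.

By Proposition 1(i), $\mathrm E\{g(\mathbf X)\mid X_i\le x\}=\int\Gamma(\mathbf 0,v,x)\,Q_x^0(dv)$. Together with (6), this proves (i).

Now suppose that $K_i$ is monotone, and take $x<x'$ outside its exceptional set. Proposition 1(ii) gives

$$\begin{aligned}
\mathrm E\{g(\mathbf X)\mid X_i=x\}&=\iint\Gamma(\mathbf z,v,x)\,K_i(x,d\mathbf z)\,Q_x^1(dv)\\
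&\le\iint\Gamma(\mathbf z,v,x')\,K_i(x',d\mathbf z)\,Q_x^1(dv)\\
&\le\iint\Gamma(\mathbf z,v,x')\,K_i(x',d\mathbf z)\,Q_{x'}^1(dv)\\
&=\mathrm E\{g(\mathbf X)\mid X_i=x'\}.
\end{aligned}$$

The first inequality uses the monotonicity of $\Gamma$ and $K_i$, and the second uses (6). The exceptional set has probability zero because $X_i$ has a density. Thus $\mathbf X$ is PRD on coordinate $i$.

Finally, $\mathrm E\{g(\mathbf X)\mid X_i>x\}$ is the average of the increasing function $y\mapsto\mathrm E\{g(\mathbf X)\mid X_i=y\}$ over $y>x$, under the law of $X_i$. It is therefore increasing in $x$. □

### A.3 Proof of Proposition 3

The cdf $F^s$ is that of (4) with $V=s$. Sufficiency therefore follows from Proposition 2(ii).

For necessity, let $\mathcal G$ be a countable set that is uniformly dense among the continuous increasing functions on the compact space $[0,\infty]^d$. For $g\in\mathcal G$ and $n\ge1$, put

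$$G_{g,n}(x)=\mathrm E\,g\{\mathbf Z_x\vee\mathbf M(1/n,x)\}.$$

By Proposition 1, this is a version of $\mathrm E\{g(\mathbf X)\mid X_i=x\}$ under $F^{1/n}$. Under this law, $X_i$ has a positive density on $(0,\infty)$. By hypothesis and countability, there is a set $T\subset(0,\infty)$ with Lebesgue-null complement on which all the functions $G_{g,n}$ are increasing.

For each $\varepsilon>0$, only finitely many points of $\Pi$ have $s\le1$ and $\max_jz_j>\varepsilon$. Hence $\mathbf M(1/n,x)\to\mathbf 0$ almost surely as $n\to\infty$. By bounded convergence, $x\mapsto\int g\,dK_i(x,\cdot)$ is increasing on $T$ for every $g\in\mathcal G$, and so for every continuous increasing $g$.

Such functions determine the stochastic order. Indeed, identify $[0,\infty]^d$ with $[0,1]^d$ coordinatewise and use the sup-norm distance. The indicator of a closed increasing set $A$ is the limit of the continuous increasing functions $\{1-n\,\mathrm{dist}(\cdot,A)\}_+$. Any increasing Borel set contains the increasing hull of each of its compact subsets, and this hull is closed. Inner regularity then extends the inequality to all increasing Borel sets. Thus $K_i$ is monotone. □

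### A.4 Proof of Proposition 4

Let $Y_{12},Y_{13},Y_{23}$ be independent with cdf $\exp\{-1/(2y)\}$, and set

$$X_1=Y_{12}\vee Y_{13},\qquad X_2=Y_{12}\vee Y_{23},\qquad X_3=Y_{13}\vee Y_{23}.$$

This vector is max-stable and exchangeable. The three variables $Y_{jk}$ are almost surely distinct.

If $X_1<X_2$, then $Y_{23}$ is the largest of the three, and $X_3=X_2$. If $X_1=X_2=x$, then $Y_{12}=x$ is the largest, and $X_3$ is unit Fréchet conditioned to be smaller than $x$. Consequently,

$$\Pr(X_3>x/2\mid X_1=X_2=x)=1-e^{-1/x}<1,$$

whereas

$$\Pr(X_3>x/2\mid X_1=x_1,X_2=x_2)=1\qquad\text{for } x/2<x_1<x_2<x.$$

The law of $(X_1,X_2)$ has a positive one-dimensional density on the diagonal and a positive planar density on $\{x_1<x_2\}$. Every set of probability one therefore contains points $(x_1,x_2)\le(x,x)$ of the two kinds above. So no version of the conditional law of $X_3$ is stochastically increasing in $(X_1,X_2)$.

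By exchangeability, the same failure occurs in every ordering. For $d>3$, append independent unit Fréchet coordinates. □

### A.5 Proof of Proposition 5

We follow the argument of Benjamini and Yekutieli (2001), in the form that conditions on tail events (Blanchard and Roquain, 2008).

Fix $i\in\mathcal I_0$ and put $A_k=\{P_i\le\alpha k/d\}$. These events increase with $k$. If all of them are null, hypothesis $i$ contributes nothing to the FDR. Otherwise, let $k_0$ be the first index with $\Pr(A_{k_0})>0$.

We claim that

$$\Pr(R\ge k+1\mid A_{k+1})\le\Pr(R\ge k+1\mid A_k),\qquad k_0\le k<d. \tag{7}$$

In case (i), $A_k=\{X_i\le x_k\}$ up to a null set, with $x_k$ increasing in $k$. Moreover, $R$ is a decreasing function of $\mathbf X$. So (7) follows from Proposition 2(i).

In case (ii), $A_k=\{X_i>x_k\}$ up to a null set, with $x_k$ decreasing in $k$. Here $R$ is an increasing function of $\mathbf X$. So (7) follows from Proposition 2(ii).

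Since $\Pr(A_k)\le\alpha k/d$, the contribution of hypothesis $i$ is

$$\sum_{k=k_0}^d\frac{\Pr(A_k,\ R=k)}{k}\le\frac\alpha d\sum_{k=k_0}^d\{\Pr(R\ge k\mid A_k)-\Pr(R\ge k+1\mid A_k)\}.$$

By (7), the last sum telescopes to at most $\Pr(R\ge k_0\mid A_{k_0})\le1$. Summing over $i\in\mathcal I_0$ completes the proof. □

### A.6 Proof of Proposition 6

The upper bound is Corollary 2. Put $a_k=-\log(1-\alpha k/d)$. Then $R\ge1$ exactly when $\mathbf X$ belongs to the increasing set

$$B=\{\mathbf z:\ z_{(k)}\ge1/a_k\text{ for some }k\}.$$

By (2), $\mu(B)=\mathrm E\max_ka_kW_{(k)}$. Since $a_k\ge\alpha k/d$, we have $\mu(B)\ge\alpha\kappa$. Since $a_k=(\alpha k/d)\{1+O(\alpha)\}$, we also have $\mu(B)=\alpha\kappa+O(\alpha^2)$.

The test rejects whenever $\Pi_1$ has a point in $B$. If it rejects without such a point, then at least two points of $\Pi_1$ have a coordinate of size at least $1/a_d$. The number of such points is Poisson with mean at most $da_d$. Therefore

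$$1-e^{-\mu(B)}\le\Pr(R\ge1)\le1-e^{-\mu(B)}+(da_d)^2/2,$$

which proves the lower bound and the limit.

For the range of $\kappa$, observe that

$$\max_kkW_{(k)}\le\sum_jW_j\le H_d\max_kkW_{(k)}.$$

Taking expectations gives $1/H_d\le\kappa\le1$. The vector $\mathbf W=(1,\ldots,1)$ has $\kappa=1$. If $\pi$ is a uniform random permutation of $\mathcal I$, the vector with components $W_j=d/\{H_d\,\pi(j)\}$ has unit means and $\kappa=1/H_d$. Mixtures of these two laws give all intermediate values. □
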